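\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\twist}{twist}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\I}{i}
\newcommand{\emul}{\stackrel{{}_\ast}{\asymp}}
\newcommand{\gmul}{\stackrel{{}_\ast}{\succ}}
\newcommand{\lmul}{\stackrel{{}_\ast}{\prec}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\bnu}{{\overline\nu}}

\begin{document}

\title[Limit sets of Teichm\"uller geodesics]{A short proof of the
Leininger--Lenzhen--Rafi limit set theorem, with a correction to the ergodic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

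\begin{abstract}
Leininger, Lenzhen and Rafi built minimal, non-uniquely ergodic laminations
$\nu$ whose Teichm\"uller rays accumulate, in the Thurston boundary, on the
whole interval of projective measures on $\nu$. We give a short proof for every
non-ergodic transverse measure, under a weaker growth hypothesis. It rests on a
maximum principle for intersection numbers. Their statement also includes the
two ergodic measures. We show that it is false in that case, for every sequence
of parameters they allow, and we give different growth conditions under which
it holds for all measures.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a family of laminations on the five-times punctured sphere
$S$, introduced by Leininger, Lenzhen and Rafi \cite{LLR}. A member of the
family is specified by positive integers $r_1,r_2,\dots$. From a rotation
$\rho$, a Dehn twist $D$ and a curve $\gamma_0$, all recalled in
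Section~\ref{S:curves}, one forms
\[
\phi_r=D^r\circ\rho,\qquad \Phi_k=\phi_{r_1}\circ\dots\circ\phi_{r_k},
\qquad \gamma_k=\Phi_k(\gamma_0).
\]
The size of $\gamma_k$ is measured by the number $p_k$, where
\[
p_0=p_1=p_2=p_3=1,\qquad p_{k+2}=2r_{k-1}\,p_k\quad(k\ge2).
\]
We put $u_k=p_k/p_{k+1}$ and assume throughout that
\begin{equation}\label{E:sum}
\sum_k u_k<\infty .
\end{equation}
Since $u_{k+2}/u_k=r_{k-1}/r_k$, this holds whenever $r_i\le\epsilon r_{i+1}$
for a fixed $\epsilon<1$. The standing assumption of \cite{LLR} includes that
inequality with $\epsilon<\frac12$. Condition \eqref{E:sum} also allows slower
sequences, such as $r_i=i^3$.

\begin{theorem}\label{T:NUE}
The even and odd subsequences of $\gamma_k/p_k$ converge in $\ML(S)$ to non-zero
limits $\bnu_\alpha$ and $\bnu_\beta$. These have a common support $\nu$, which
is minimal and filling. Up to scale, $\nu$ has exactly two ergodic measures,
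namely $\bnu_\alpha$ and $\bnu_\beta$.
\end{theorem}

Thus $\nu$ is the limiting lamination of \cite{LLR}, and the projective classes
of measures on it form an interval $\Delta(\nu)\subset\PML(S)$. Choose a non-zero
measure $\bnu=c_\alpha\bnu_\alpha+c_\beta\bnu_\beta$ and any point $X$ of the
Teichm\"uller space $\T(S)$. Let $g=g(X,\bnu)$ be the Teichm\"uller ray from $X$
with vertical foliation $\bnu$, and let $\Lambda(g)$ be its set of accumulation
points in the Thurston boundary.

\begin{theorem}\label{T:main}
If $c_\alpha>0$ and $c_\beta>0$, then $\Lambda(g)=\Delta(\nu)$.
\end{theorem}

In \cite[Theorems 1.2 and 8.4]{LLR} this is obtained from geometric growth and a
further condition $(\mathcal G_1)$. Under one more condition $(\mathcal G_2)$,
the same conclusion is asserted there when $c_\alpha$ or $c_\beta$ is zero. We
do not prove that assertion, because it is false. The next theorem refutes it
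and supplies a replacement.

\begin{theorem}\label{T:ergodic}
Suppose that $\bnu$ is one of the two ergodic measures.
\begin{enumerate}
\item[(a)] If $r_i\le\epsilon r_{i+1}$ for a fixed $\epsilon<1$, and
$u_k^2+u_{k+1}^2=O(u_{k+2})$, then $\Lambda(g)$ does not contain the class of the
other ergodic measure.
\item[(b)] If $u_{k+2}/u_{k+4}\to0$ and $u_{k+1}\log u_{k+2}\to0$ along a sequence
of indices $k$ with infinitely many terms of each parity, then
$\Lambda(g)=\Delta(\nu)$.
\end{enumerate}
\end{theorem}

Part (a) applies to every sequence for which the ergodic case is asserted in
\cite{LLR}, including their example $r_i=K^i$. So Theorem~\ref{T:main} contains
all the true cases of their theorem. Remark~\ref{R:error} checks this and locates
the faulty step. Under the conditions of part (b), the equality
$\Lambda(g)=\Delta(\nu)$ does hold for all $X$, $c_\alpha$ and $c_\beta$. For an
example, let $a_k=k^2$ if $k\equiv0,1\pmod 4$ and $a_k=k^3$ otherwise, and set
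$r_{k-1}=a_ka_{k+1}$. Then $a_{k+2}u_{k+2}=a_ku_k$, so $u_k$ is comparable to
$1/a_k$. Hence \eqref{E:sum} holds, and the conditions in (b) hold along
$k\equiv0,1\pmod4$.

The proof of Theorems~\ref{T:NUE} and~\ref{T:main} has one main step. The numbers
$\I(\eta,\gamma_k)$ satisfy a five-term inequality, and a maximum principle
bounds them uniformly in $\eta\in\ML(S)$ (Proposition~\ref{P:max}). Applied to
curves $\eta$, the bound shows that $\nu$ fills. Taking a supremum over $\eta$, it
bounds the extremal length of $\gamma_k$ along the whole ray. This removes the
need for the curve complex, train tracks, twisting numbers and the theory of
active intervals. Twisting numbers appear only in Section~\ref{S:ergodic}, which
proves Theorem~\ref{T:ergodic}. No result of \cite{LLR} is used.

\subsection*{History and related results}
Masur \cite{Masur} proved that uniquely ergodic rays and Strebel rays converge in
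the Thurston compactification, and Lenzhen \cite{Lenzhen} found a ray that does
not. Non-convergent rays with minimal vertical foliation are due to \cite{LLR},
whose laminations resemble those of Gabai \cite{Gabai}, and to Chaika, Masur and
Wolf \cite{CMW}. Brock, Leininger, Modami and Rafi \cite{BLMR} extended the
methods of \cite{LLR} to other surfaces, for measures with all weights positive,
and obtained circles as limit sets. Simplices of any dimension occur by work of
Lenzhen, Modami and Rafi \cite{LMR}.

From \cite{LLR} we take the construction, the products $p_k$, the test that
separates the two ergodic measures, the reduction to the endpoints of
$\Delta(\nu)$ and, up to bounded error, the times at which the ray is examined.
The twist inequality is used to estimate intersection numbers along such
sequences in \cite{BLMR}. The study of rays through extremal length goes back to
Kerckhoff \cite{Kerckhoff} and Gardiner--Masur \cite{GM}. Lemma~\ref{L:thin},
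which we prove directly, is in the spirit of Minsky's estimates \cite{Minsky2}.

\subsection{Notation}
We write $\Hyp_Y$ and $\Ext_Y$ for hyperbolic and extremal length at
$Y\in\T(S)$, and $\Hyp_t$, $\Ext_t$ when $Y=g(t)$. Lengths and intersection
numbers of a finite set of curves are sums over its members. We let $\bnu_k$
stand for $\bnu_\alpha$ if $k$ is even and for $\bnu_\beta$ if $k$ is odd.

The relation $A\lmul B$ means $A\le CB$, and $A\emul B$ means $A\lmul B\lmul A$.
The constant $C$ may depend on $\{r_i\}$, on $g$, and on a stated length bound
$L$. It does not depend on $k$, on $t$, or on the curve $\delta$ being measured.
The meaning of ``$k$ large'' may depend on $\delta$, as may terms written
$O_\delta(\cdot)$ or $o_\delta(\cdot)$. Finally, $\log^+=\max\{\log,0\}$.

\section{Background}

\subsection{Curves and laminations}
A \emph{curve} is an isotopy class of essential simple closed curves. The space
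$\ML(S)$, with $0$ included, embeds by intersection numbers as a closed subset of
the space of functions on curves. Weighted curves are dense in it, and $\I$ is
continuous \cite{FLP}. Two measured laminations with zero intersection number add
up to a measured lamination. One that meets every curve has minimal, filling
support. On our surface, a lamination has at most two ergodic measures up to
scale (see \cite[\S1]{BLMR}).

The \emph{twist inequality} \cite[Proposition 3.4]{FM}, applied to $D_\gamma^n$
and its inverse, says that for curves $\gamma,\delta$ and $\eta\in\ML(S)$, each of
\begin{equation}\label{E:twist}
\I(\eta,\delta),\qquad \I(\eta,D_\gamma^n\delta),\qquad
|n|\,\I(\gamma,\delta)\,\I(\eta,\gamma)
\end{equation}
is at most the sum of the other two.

\subsection{Hyperbolic length}
Inserting $|n|$ copies of $\gamma$ at each crossing with $\delta$ gives
\begin{equation}\label{E:hyptwist}
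\Hyp_Y(D_\gamma^n\delta)\le\Hyp_Y(\delta)+|n|\,\I(\gamma,\delta)\Hyp_Y(\gamma).
\end{equation}
If a finite set $\Gamma$ of curves \emph{fills}, that is, meets every curve, then
\begin{equation}\label{E:fill}
\Hyp_Y(\delta)\le 2\,\I(\delta,\Gamma)\Hyp_Y(\Gamma).
\end{equation}
This is clear for $\delta\in\Gamma$. Otherwise the geodesics of $\Gamma$ cut
$\delta$ into at most $\I(\delta,\Gamma)$ simple arcs. Each lies in a disk or
once-punctured disk of perimeter at most $2\Hyp_Y(\Gamma)$, and is homotopic rel
endpoints to an arc of its boundary.

By the collar lemma \cite[Chapter 4]{Buser}, if $\Hyp_Y(\gamma)\le L$ then
\begin{equation}\label{E:collar}
\Hyp_Y(\delta)\gmul\I(\delta,\gamma)\Big(1+\log^+\frac1{\Hyp_Y(\gamma)}\Big).
\end{equation}

\subsection{Extremal length}
For a curve $\gamma$, the number $1/\Ext_Y(\gamma)$ is the largest modulus of an
embedded annulus with core $\gamma$. The function $\sqrt{\Ext_Y}$ extends
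continuously and homogeneously to $\ML(S)$ \cite{Kerckhoff}. Minsky's inequality
and its sharpness \cite{Minsky1,GM} amount to
\begin{equation}\label{E:dual}
\sqrt{\Ext_Y(\lambda)}=\max\{\I(\eta,\lambda):\eta\in\ML(S),\ \Ext_Y(\eta)=1\}.
\end{equation}
For a curve $\gamma$ with $\ell=\Hyp_Y(\gamma)$, Maskit \cite{Maskit} proved
\begin{equation}\label{E:maskit}
\ell/\pi\le\Ext_Y(\gamma)\le\tfrac12\,\ell\,e^{\ell/2}.
\end{equation}

\subsection{Teichm\"uller rays}
By \cite{HM}, $\bnu$ is the vertical foliation of a unique quadratic differential
on $X$. Stretching its horizontal direction by $e^t$ and its vertical direction
by $e^{-t}$ yields $g(t)$. This map preserves area and is
$e^{2t}$--quasiconformal, and the new vertical foliation is $e^t\bnu$. Hence
\cite{Kerckhoff}
\begin{equation}\label{E:ray}
\Ext_t(\bnu)=e^{-2t}\Ext_0(\bnu)\qquad\text{and}\qquad
\Ext_t(\delta)\le e^{2t}\Ext_0(\delta).
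\end{equation}

A sequence $g(t_n)$ with $t_n\to\infty$ converges to $[\lambda]\in\PML(S)$ when the
functions $\Hyp_{t_n}$ on curves converge projectively to $\I(\cdot,\lambda)$. The
set $\Lambda(g)$ is connected, being a nested intersection of compact connected
sets. For any ray whose vertical lamination $\nu$ is minimal and filling, one has
$\Lambda(g)\subset\Delta(\nu)$; see \cite[\S3]{CMW}.

\section{The sequence of curves}\label{S:curves}

View $S$ as the double of a regular ideal pentagon, and let $\rho$ be the
counter-clockwise rotation by $4\pi/5$. Let $\omega_0$ be the curve surrounding
one side and its two end punctures, and put $\omega_j=\rho^j(\omega_0)$. Then
$\I(\omega_j,\omega_{j\pm1})=0$ and $\I(\omega_j,\omega_{j\pm2})=2$, with indices
modulo $5$. We take $\gamma_0=\omega_0$, and $D$ is the left Dehn twist about
$\omega_2$.

For every $r$ we have $\phi_r(\omega_j)=\omega_{j+1}$ for $j=0,1,2$, and
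$\phi_r(\omega_3)=D^r(\omega_4)$. So for $k\ge2$ the map $\Phi_{k-2}$ sends
$\omega_0,\dots,\omega_3$ to $\gamma_{k-2},\dots,\gamma_{k+1}$, and
\begin{equation}\label{E:prime}
\gamma_{k+2}=D_{\gamma_k}^{r_{k-1}}(\gamma'_{k+2}),\qquad\text{where }
\gamma'_{k+2}=\Phi_{k-2}(\omega_4).
\end{equation}
In particular $\gamma_k$ is disjoint from $\gamma_{k+1}$, and meets each of
$\gamma_{k+2}$, $\gamma'_{k+2}$ and $\gamma_{k+3}$ twice.

\begin{lemma}\label{L:pentagon}
Let $\eta\in\ML(S)$, $x_j=\I(\eta,\gamma_j)$ and $k\ge2$. In each of the lists
\[
\big(x_{k-2},\,x_{k-1},\,x_k,\,x_{k+1},\,\I(\eta,\gamma'_{k+2})\big),\qquad
\big(x_{k-2},\,x_{k-1},\,x_k,\,x_{k+1},\,x_{k+2},\,2r_{k-1}x_k\big),
\]
every entry is at most the sum of the others. Any four consecutive curves
$\gamma_j$ fill.
\end{lemma}

\begin{proof}
By density we may take $\eta$ to be a curve, and after applying
$\Phi_{k-2}^{-1}$ the first list consists of the numbers $\I(\eta,\omega_j)$.
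Each is twice the number of times the geodesic $\eta$ crosses the corresponding
side. Every arc of $\eta$ in the front pentagon joins two different sides, which
proves the claim for the first list. A curve disjoint from four of the $\omega_j$
would therefore miss all five sides, which is impossible. The claim for the
second list follows from the first, \eqref{E:prime} and \eqref{E:twist}.
\end{proof}

\section{Intersection numbers and convergence}

Fix $k_0\ge2$ with $\sum_{j\ge k_0}u_j\le\frac18$, and put $s_k=8\sum_{j>k}u_j$.
For $k\ge k_0$ the sequence $p_k$ increases to infinity, and $0<s_k\le1$.

\begin{proposition}\label{P:converge}
The even and odd subsequences of $\gamma_k/p_k$ converge in $\ML(S)$. Their limits
$\bnu_\alpha$ and $\bnu_\beta$ satisfy, for $m\ge k_0$,
\begin{equation}\label{E:test}
\big|p_{m+2}\I(\gamma_m,\bnu_m)-2\big|\le2s_m,\qquad
p_{m+2}\I(\gamma_m,\bnu_{m+1})\le16\,(u_{m+2}+u_{m+4}+\cdots).
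\end{equation}
\end{proposition}

\begin{proof}
Fix a curve $\eta$ and $m\ge k_0$. Put $y_k=\I(\eta,\gamma_k)/p_k$ and
$M=\max\{y_m,\dots,y_{m+3}\}$. Dividing the second list of
Lemma~\ref{L:pentagon} by $p_{k+2}$ gives
\[
|y_{k+2}-y_k|\le4u_{k+1}\max\{y_{k-2},\dots,y_{k+1}\}\qquad(k\ge m+2).
\]
By induction, $y_k\le M\prod_{j\ge k_0}(1+4u_j)\le2M$ for all $k\ge m$. Hence
\[
|y_{k+2}-y_k|\le8Mu_{k+1}\qquad(k\ge m+2),
\]
and both subsequences converge. For $\eta=\gamma_m$ we have $y_m=y_{m+1}=0$,
$y_{m+2}=2/p_{m+2}=M$ and $y_{m+3}=Mu_{m+2}$. Summing the last inequality over
each parity gives \eqref{E:test}.
\end{proof}

\begin{proposition}\label{P:max}
For all $\eta\in\ML(S)$ and $k\ge k_0$,
\[
\I(\eta,\gamma_k)\le2p_k\max\{\I(\eta,\bnu_\alpha),\I(\eta,\bnu_\beta)\}
+\frac{2p_{k_0+3}}{p_{k+2}}\big(\I(\eta,\gamma_{k_0})+\I(\eta,\gamma_{k_0+1})\big).
\]
\end{proposition}

\begin{proof}
For a sequence $(z_k)_{k\ge k_0}$, define
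\[
(Az)_k=\frac{p_k}{p_{k+2}}\,(z_{k-2}+z_{k-1}+z_k+z_{k+1}+z_{k+2})\qquad(k\ge k_0+2).
\]
By Lemma~\ref{L:pentagon}, $x_k=\I(\eta,\gamma_k)$ satisfies $x_k\le(Ax)_k$. The
sequences $P_k=(1+s_k)p_k$ and $Q_k=(2-s_k)/p_{k+2}$ satisfy the reverse
inequality:
\[
(AP)_k\le p_k\,(1+s_{k+2}+8u_{k+1})\le P_k,\qquad
(AQ)_k\le\frac{2-s_{k-2}+8u_k}{p_{k+2}}\le Q_k .
\]
Take any $a>\max\{\I(\eta,\bnu_\alpha),\I(\eta,\bnu_\beta)\}$, let
$b=p_{k_0+3}(x_{k_0}+x_{k_0+1})$, and set $z=x-aP-bQ$. Then $z_k\le0$ for
$k=k_0,k_0+1$ and, by Proposition~\ref{P:converge}, for all large $k$. If $z$ had
a positive term, it would have a positive maximum at some $k\ge k_0+2$. There
\[
z_k\le(Az)_k\le5u_ku_{k+1}z_k<z_k,
\]
which is absurd. So $x_k\le2ap_k+2b/p_{k+2}$, and we let $a$ decrease.
\end{proof}

\section{Minimality and non-unique ergodicity}

\begin{proof}[Proof of Theorem~\ref{T:NUE}]
The two limits exist and are non-zero by Proposition~\ref{P:converge}. Consecutive
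curves are disjoint, so $\I(\bnu_\alpha,\bnu_\beta)=0$ and $\bnu_\alpha+\bnu_\beta$
is a measured lamination. Let $\nu$ be its support. If a curve $\eta$ did not
cross $\nu$, then by Proposition~\ref{P:max} the integers $\I(\eta,\gamma_k)$ would
tend to zero. This is impossible, as four consecutive curves fill. Hence $\nu$ is
minimal and filling, and it is the support of both measures.

Say that $\lambda$ \emph{dominates} $\lambda'$ if for some $c>0$ we have
$\I(\delta,\lambda)\ge c\,\I(\delta,\lambda')$ for all curves $\delta$. By
\eqref{E:test}, $\I(\gamma_m,\bnu_{m+1})/\I(\gamma_m,\bnu_m)\to0$. Therefore
\begin{equation}\label{E:dominate}
\text{neither of $\bnu_\alpha$, $\bnu_\beta$ dominates the other.}
\end{equation}
In particular $\Delta(\nu)$ is not a point, so it is an interval. A measure in its
interior dominates every measure on $\nu$. Thus $[\bnu_\alpha]$ and $[\bnu_\beta]$
are its endpoints.
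\end{proof}

\section{Limit set in the Thurston boundary}

Multiplicative errors do no harm when the expected limit is an endpoint.

\begin{lemma}\label{L:endpoint}
Let $k\to\infty$ through some even integers, and let $t_k\to\infty$. Suppose that
$\Hyp_{t_k}(\gamma_{k+2})\lmul1$, and that for every curve $\delta$
\[
\Hyp_{t_k}(\delta)\lmul p_{k+2}\I(\delta,\bnu_\alpha)+o_\delta(p_{k+2}).
\]
Then $g(t_k)\to[\bnu_\alpha]$. The same holds for odd $k$ and $\bnu_\beta$.
\end{lemma}

\begin{proof}
By \eqref{E:collar}, $\Hyp_{t_k}(\gamma_0)\gmul\I(\gamma_0,\gamma_{k+2})\emul p_{k+2}$.
So an accumulation point $[\lambda]\in\Delta(\nu)$ of $g(t_k)$ satisfies
$\I(\delta,\lambda)/\I(\gamma_0,\lambda)\lmul\I(\delta,\bnu_\alpha)$ for all $\delta$.
That is, $\bnu_\alpha$ dominates $\lambda$. By \eqref{E:dominate}, $\lambda$ gives no
weight to $\bnu_\beta$.
\end{proof}

We also need one comparison between hyperbolic and extremal length.

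\begin{lemma}\label{L:thin}
Let $\{\alpha,\beta\}$ be a pants decomposition of $S$, and let $\sigma$ be a curve
with $\I(\sigma,\alpha)=0$ and $\I(\sigma,\beta)=2$. If $\Hyp_Y(\alpha)\le L$ and
$\ell=\Hyp_Y(\beta)\le\frac12$, then
\[
\Hyp_Y(\sigma)\lmul\sqrt\ell\,\log(1/\ell)\,\sqrt{\Ext_Y(\sigma)},
\]
with a constant depending only on $L$.
\end{lemma}

\begin{proof}
In each of the two pairs of pants adjacent to $\beta$, the simple perpendicular
from $\beta$ to itself has length $2\log(1/\ell)+O(1)$, by hyperbolic trigonometry
\cite[Lemma 3.3]{CRS}. Up to homotopy, $\sigma$ consists of these two arcs and two
paths along $\beta$. Since $\sigma$ is simple, the two paths wind equally often, up
to a bounded error. So for a suitable $n$, the curve $\sigma_0=D_\beta^n(\sigma)$
has length $\ell_0\le4\log(1/\ell)+O(1)$.

Like every curve on $S$, the geodesic $\sigma_0$ bounds a twice-punctured disk.
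This disk consists of four congruent quadrilaterals, each with three right angles
and an ideal vertex. Their finite sides have lengths $\ell_0/4$, along $\sigma_0$,
and $w$, where $\sinh w\,\sinh(\ell_0/4)=1$ \cite[Theorem 2.3.1]{Buser}. The open
$w$--neighborhood of $\sigma_0$ in the disk is thus an embedded annulus, of modulus
$\arctan(\sinh w)/\ell_0$. It follows that
\[
\Ext_Y(\sigma_0)\lmul\ell_0\,e^{\ell_0/4}\lmul\ell^{-1}\log(1/\ell).
\]

By \eqref{E:twist} and \eqref{E:dual},
$2|n|\sqrt{\Ext_Y(\beta)}\le\sqrt{\Ext_Y(\sigma)}+\sqrt{\Ext_Y(\sigma_0)}$. By
\eqref{E:maskit}, $\Ext_Y(\beta)\emul\ell$. So \eqref{E:hyptwist} gives
\[
\Hyp_Y(\sigma)\le\ell_0+2|n|\ell\lmul\log(1/\ell)+\sqrt{\ell\,\Ext_Y(\sigma)}.
\]
Finally $\sqrt{\ell\,\Ext_Y(\sigma)}\gmul\I(\sigma,\beta)=2$ by \eqref{E:dual}. Both
terms on the right are bounded below, so their sum is at most a constant times
their product.
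\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Ext_t(\eta)=1$. By \eqref{E:dual} and \eqref{E:ray},
\[
c_\alpha\I(\eta,\bnu_\alpha)+c_\beta\I(\eta,\bnu_\beta)\lmul e^{-t}
\qquad\text{and}\qquad
\I(\eta,\gamma_{k_0})+\I(\eta,\gamma_{k_0+1})\lmul e^t.
\]
Both coefficients are positive, so we may insert this into
Proposition~\ref{P:max}. Maximizing over $\eta$ gives
\[
\sqrt{\Ext_t(\gamma_j)}\lmul e^{-t}p_j+e^t/p_{j+2}\qquad(j\ge k_0,\ t\ge0).
\]
From now on all lengths are taken at the time $t_k=\log p_{k+2}$, with $k$ large.
There
\[
\Ext(\gamma_k),\ \Ext(\gamma_{k+2})\lmul1,\qquad
\sqrt{\Ext(\gamma_{k+1})}\lmul u_{k+1}+u_{k+2},\qquad
\sqrt{\Ext(\gamma_{k-1})}\lmul\frac{p_{k+2}}{p_{k+1}}.
\]
By \eqref{E:maskit}, $\gamma_k$ and $\gamma_{k+2}$ have bounded hyperbolic length,
and $\Hyp(\gamma_{k+1})\to0$. Apply Lemma~\ref{L:thin} to
$(\alpha,\beta,\sigma)=(\gamma_k,\gamma_{k+1},\gamma_{k-1})$. It shows that the filling
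set $\Gamma=\{\gamma_{k-1},\gamma_k,\gamma_{k+1},\gamma_{k+2}\}$ has
\[
\Hyp(\Gamma)=o(p_{k+2}/p_{k+1}).
\]

Fix a curve $\delta$, and let $\delta'=D_{\gamma_k}^{r_{k-1}}(\delta)$. This twist fixes
$\gamma_{k-1},\gamma_k,\gamma_{k+1}$ and takes $\gamma'_{k+2}$ to $\gamma_{k+2}$. By
Lemma~\ref{L:pentagon} and Proposition~\ref{P:converge},
\[
\I(\delta',\Gamma)=\I\big(\delta,\{\gamma_{k-1},\gamma_k,\gamma_{k+1},\gamma'_{k+2}\}\big)
\le2\sum_{j=k-2}^{k+1}\I(\delta,\gamma_j)=O_\delta(p_{k+1}).
\]
Hence $\Hyp(\delta')=o_\delta(p_{k+2})$ by \eqref{E:fill}. Undoing the twist and using
\eqref{E:hyptwist},
\[
\Hyp(\delta)\le r_{k-1}\I(\delta,\gamma_k)\Hyp(\gamma_k)+\Hyp(\delta')
\lmul p_{k+2}\I(\delta,\bnu_k)+o_\delta(p_{k+2}).
\]
By Lemma~\ref{L:endpoint}, $g(t_k)$ tends to $[\bnu_\alpha]$ along even $k$ and to
$[\bnu_\beta]$ along odd $k$. The connected set $\Lambda(g)\subset\Delta(\nu)$ contains
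both endpoints, so it is all of $\Delta(\nu)$.
\end{proof}

\section{Ergodic rays and growth conditions}\label{S:ergodic}

We now prove Theorem~\ref{T:ergodic}. Its hypotheses treat the two parities alike,
and so does the argument, so we assume $\bnu=\bnu_\beta$. Let $\bnu^-$ be the
horizontal foliation of $g$ at time $0$, and put $h_j=\I(\gamma_j,\bnu)$.

\subsection{Relative twisting}
For laminations $\lambda,\lambda'$ crossing a curve $\gamma$, let
$\twist_\gamma(\lambda,\lambda')$ be the intersection number, in the annular cover for
$\gamma$, of a leaf of each that crosses the core. To define
$\twist_\gamma(Y,\lambda)$, replace one leaf by a $Y$--geodesic perpendicular to the
core. Up to a universal additive error, these numbers are well defined and
satisfy the triangle inequality \cite[\S4]{CRS}. We use Wolpert's inequality
\cite{Wolpert},
\begin{equation}\label{E:wolpert}
\Hyp_t(\delta)\le e^{2|t-s|}\Hyp_s(\delta),
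\end{equation}
and three general estimates of Rafi and Choi--Rafi--Series.

\begin{theorem}\label{T:quoted}
Let $\gamma$ be a curve crossing $\bnu$ and $\bnu^-$. Put
$T=\twist_\gamma(\bnu^-,\bnu)$, and define $b$ by
$e^{2b}=\I(\gamma,\bnu^-)/\I(\gamma,\bnu)$. Suppose that $T$ exceeds a universal
constant.
\begin{enumerate}
\item \cite[Proposition 5.8]{CRS} At time $b$, the curve $\gamma$ is the core of a flat
cylinder of modulus comparable to $T$. Hence, by \eqref{E:maskit} and
\eqref{E:wolpert}, $\Hyp_t(\gamma)\lmul e^{2|t-b|}/T$ for all $t$.
\item \cite[Theorem 1.3]{Rafi} Suppose $\Hyp_t(\gamma)\le L$. Then
$\twist_\gamma(g(t),\bnu^-)$ is $O(1/\Hyp_t(\gamma))$ if $t\le b$, and is at most
$T+O(1/\Hyp_t(\gamma))$ if $t\ge b$.
\end{enumerate}
Moreover, for any $Y\in\T(S)$ the following holds.
\begin{enumerate}
\item[(3)] \cite[Lemma 7.2]{CRS} If $\mathcal P$ is a pants decomposition with
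$\Hyp_Y(\mathcal P)\le L$, and the curve $\delta$ crosses both of its members, then
\[
\Hyp_Y(\delta)\lmul\sum_{\alpha\in\mathcal P}\I(\delta,\alpha)
\Big(1+\log^+\frac1{\Hyp_Y(\alpha)}+\Hyp_Y(\alpha)\twist_\alpha(Y,\delta)\Big).
\]
\end{enumerate}
\end{theorem}

If $\lambda\in\ML(S)$ and a curve $\sigma$ both cross $\gamma$, then
\begin{equation}\label{E:twistbound}
\twist_\gamma(\lambda,\sigma)\le\I(\lambda,\sigma)/\I(\lambda,\gamma)+O(1),
\end{equation}
with a universal error. To see this, take a hyperbolic metric in which $\gamma$ has
length $1$. In the annular cover, a geodesic crossing the core winds a bounded
number of times outside the standard collar. So each segment of $\lambda$ across the
collar meets $\sigma$ at least $\twist_\gamma(\lambda,\sigma)-O(1)$ times, and these
segments have total measure $\I(\lambda,\gamma)$.

Let $\lambda$ be $\bnu^-$ or a fixed curve. It crosses $\nu$, so
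$\I(\lambda,\gamma_j)/p_j$ has a positive limit along each parity. Thus
$\I(\lambda,\gamma_{j-2})\le\I(\lambda,\gamma_j)$ for large $j$. Likewise
$\I(\bnu_j,\gamma_{j+2})\le\I(\bnu_j,\gamma_j)$ by \eqref{E:test}. Since $\gamma_{j-2}$ is
disjoint from $\gamma'_{j+2}$, we have
$\twist_{\gamma_j}(\gamma_{j-2},\gamma_{j+2})=r_{j-1}+O(1)$ by \eqref{E:prime}. So for
large $j$, \eqref{E:twistbound} gives
\begin{equation}\label{E:twists}
\twist_{\gamma_j}(\lambda,\gamma_{j-2})=O(1),\qquad
\twist_{\gamma_j}(\gamma_{j-2},\nu)=r_{j-1}+O(1).
\end{equation}
Note that $r_{j-1}=1/(2u_ju_{j+1})\to\infty$.

\subsection{Length estimates}
For $e^t\ge p_j$, define
\[
W_j(t)=p_j\,(1+t-\log p_j)+e^{2t}h_j .
\]

\begin{lemma}\label{L:lengths}
For large $j$ and all $t\ge0$,
\begin{equation}\label{E:short}
\Hyp_t(\gamma_j)\lmul\frac{p_j}{p_{j+2}}
\Big(\frac{e^{2t}h_j}{p_j}+\frac{p_j}{e^{2t}h_j}\Big).
\end{equation}
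Let $\delta$ be a curve and let $k$ be even and large. If $e^t\ge p_{k+1}$ and
$\Hyp_t(\{\gamma_k,\gamma_{k+1}\})\le L$, then
\begin{equation}\label{E:upper}
\Hyp_t(\delta)\lmul\I(\delta,\bnu_\alpha)\,W_k(t)+\I(\delta,\bnu_\beta)\,W_{k+1}(t).
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma=\gamma_j$ we have $T\emul p_{j+2}/p_j$ by \eqref{E:twists}, and
$e^{2b}\emul p_j/h_j$. So \eqref{E:short} is Theorem~\ref{T:quoted}(1).

Now let $j\in\{k,k+1\}$. By \eqref{E:twists}, $\twist_{\gamma_j}(\delta,\bnu^-)=O(1)$.
Parts (1) and (2) of the theorem then give
\[
\Hyp_t(\gamma_j)\twist_{\gamma_j}(g(t),\delta)\lmul1+e^{2(t-b)}\emul1+e^{2t}h_j/p_j .
\]
By \eqref{E:maskit}, \eqref{E:dual} and \eqref{E:ray},
$\Hyp_t(\gamma_j)\gmul\I(\gamma_0,\gamma_j)^2/\Ext_t(\gamma_0)\gmul e^{-2t}p_j^2$. Also
$\I(\delta,\gamma_j)\le2p_j\I(\delta,\bnu_j)$. Substituting these in part (3) yields
\eqref{E:upper}.
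\end{proof}

\begin{lemma}\label{L:h}
For large even $k$ we have $h_{k+1}\emul1/p_{k+3}$, $h_k=o(1/p_{k+2})$, and
\begin{gather}
h_k\emul h_{k+1}+r_{k+1}h_{k+2},\label{E:h}\\
\Hyp_t(\gamma_{k+1})\lmul e^{2t}/p_{k+3}^2+e^{-2t}p_{k+1}^2 .\label{E:odd}
\end{gather}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{E:test}, and then \eqref{E:odd} follows from
\eqref{E:short}. Comparing \eqref{E:twists} at $j=k+2$ with \eqref{E:twistbound} gives
$r_{k+1}h_{k+2}\lmul h_k$. By Lemma~\ref{L:pentagon},
\[
|h_k-h_{k+1}|\le(2r_{k+1}+1)h_{k+2}+h_{k+3}+h_{k+4},
\]
and $h_{k+3}+h_{k+4}\lmul1/p_{k+5}=o(h_{k+1})$. Together these prove \eqref{E:h}.
\end{proof}

\subsection{The limit set of an ergodic ray}

\begin{proof}[Proof of Theorem~\ref{T:ergodic}(a)]
Given a large $t$, choose an even $k$ with $p_{k+1}\le e^t\le p_{k+3}$. We claim that
for every curve $\delta$, once $t$ is large enough,
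\begin{equation}\label{E:claim}
\Hyp_t(\delta)\gmul\I(\delta,\bnu_\beta)\,W_{k+1}(t)\qquad\text{and}\qquad
\Hyp_t(\gamma_0)\lmul W_{k+1}(t).
\end{equation}
Granting this, every $[\lambda]\in\Lambda(g)$ has
$\I(\delta,\lambda)/\I(\gamma_0,\lambda)\gmul\I(\delta,\bnu_\beta)$ for all $\delta$. So
$\lambda$ dominates $\bnu_\beta$, and $[\lambda]\ne[\bnu_\alpha]$ by \eqref{E:dominate}.

Since $u_{j+2}\le\epsilon u_j$, \eqref{E:test} gives
$h_k\lmul u_{k+2}/p_{k+2}=1/p_{k+3}$. With Lemma~\ref{L:h} this shows
\[
h_k\emul h_{k+1}\emul1/p_{k+3}.
\]

\emph{The lower bound.} Put $z=e^{2t}/(p_{k+1}p_{k+3})$, so that
$e^{2t}h_{k+1}\emul p_{k+1}z$. By \eqref{E:odd}, the length $\ell=\Hyp_t(\gamma_{k+1})$
is bounded and satisfies $\ell\lmul e^{-2t}p_{k+1}^2(1+z^2)$. Taking logarithms, we get
\[
W_{k+1}(t)\lmul p_{k+1}\big(1+\log^+(1/\ell)\big)+p_{k+1}z .
\]
By \eqref{E:collar},
$\Hyp_t(\delta)\gmul\I(\delta,\bnu_\beta)\,p_{k+1}(1+\log^+(1/\ell))$. By \eqref{E:odd}
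again, $\gamma_{k+3}$ has bounded length at time $\log p_{k+3}$. Using \eqref{E:collar}
at that time, and then \eqref{E:wolpert},
\[
\Hyp_t(\delta)\gmul\frac{e^{2t}}{p_{k+3}^2}\,\I(\delta,\gamma_{k+3})
\emul\I(\delta,\bnu_\beta)\,p_{k+1}z .
\]
This proves the first half of \eqref{E:claim}.

\emph{The upper bound.} Define $t^*$ by $e^{2t^*}=p_{k+2}p_{k+3}$. If $t\le t^*$, then
\eqref{E:short} gives $\Hyp_t(\gamma_k)\lmul1+u_k^2/u_{k+2}\lmul1$, so \eqref{E:upper}
applies. The function $p\mapsto p(1+t-\log p)$ increases on $(0,e^t]$, and
$h_k\emul h_{k+1}$. Hence $W_k(t)\lmul W_{k+1}(t)$, which settles this range.

As $u_{k+1}^2\lmul u_{k+2}$, we have in particular
\[
\Hyp_{t^*}(\gamma_0)\lmul W_{k+1}(t^*)
\lmul p_{k+2}\,u_{k+1}\big(1-\log u_{k+1}-\tfrac12\log u_{k+2}\big)+p_{k+2}\lmul p_{k+2}.
\]
For $t\ge t^*$, \eqref{E:wolpert} now gives
$\Hyp_t(\gamma_0)\lmul e^{2t}/p_{k+3}\lmul W_{k+1}(t)$.
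\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ergodic}(b)]
Let $k$ run through the large even terms of the given sequence of indices. Applying
\eqref{E:h} twice,
\[
h_k\gmul r_{k+1}h_{k+3}\emul u_{k+4}/p_{k+2},\qquad\text{while}\qquad
h_{k+1}\emul u_{k+2}/p_{k+2}.
\]
So $h_{k+1}=o(h_k)$, and $h_k\emul r_{k+1}h_{k+2}$ by \eqref{E:h}.

\emph{The endpoint $[\bnu_\alpha]$.} Define $t_k$ by $e^{2t_k}=p_{k+2}/h_k$. Then
$p_{k+2}\le e^{t_k}\le p_{k+3}$. By \eqref{E:short} and \eqref{E:odd}, the curves
$\gamma_k$, $\gamma_{k+1}$ and $\gamma_{k+2}$ have bounded length at $t_k$. For
$j\in\{k,k+1\}$,
\[
p_j(1+t_k-\log p_j)\le p_{k+2}\,u_{k+1}(1-\log u_{k+1}-\log u_{k+2})=o(p_{k+2}).
\]
Thus $W_k(t_k)\lmul p_{k+2}$ and $W_{k+1}(t_k)=o(p_{k+2})$. By \eqref{E:upper} and
Lemma~\ref{L:endpoint}, $g(t_k)\to[\bnu_\alpha]$.

\emph{The endpoint $[\bnu_\beta]$.} Take $t'_k=\log p_{k+3}$. By \eqref{E:odd},
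$\gamma_{k+1}$ and $\gamma_{k+3}$ have bounded length at $t'_k$. Suppose first that
$\gamma_{k+2}$ does too, along a subsequence. Since $h_{k+2}=o(1/p_{k+4})$,
\[
W_{k+1}(t'_k)\lmul p_{k+3},\qquad
W_{k+2}(t'_k)=p_{k+3}\big(u_{k+2}(1-\log u_{k+2})+p_{k+3}h_{k+2}\big)=o(p_{k+3}).
\]
The proof of \eqref{E:upper} did not use the parity of $k$, so it applies to
$\{\gamma_{k+1},\gamma_{k+2}\}$ and gives
$\Hyp_{t'_k}(\delta)\lmul p_{k+3}\I(\delta,\bnu_\beta)+o_\delta(p_{k+3})$. Then
$g(t'_k)\to[\bnu_\beta]$ by Lemma~\ref{L:endpoint}. The supposition always holds:
$\gamma_{k+2}$ is a boundary component of a regular neighborhood of
$\gamma_{k+1}\cup\gamma_{k+3}$, so its length is at most twice the sum of theirs.

Both endpoints lie in the connected set $\Lambda(g)$, and the proof is complete.
\end{proof}

\begin{remark}\label{R:error}
In our notation, the conditions of \cite[Definition 7.1]{LLR} read
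\[
(\mathcal G_1)\quad 2u_{2i+3}\le u_{2i+2}\le2u_{2i+1}\ \text{ for large } i,
\qquad\qquad(\mathcal G_2)\quad u_{k-1}u_k=o(u_{k+2}).
\]
Indeed, with $n_j=r_{2j-1}$, $m_j=r_{2j}$ and $m_0=1$, the products used there are
$\prod_{j\le i}n_j/m_{j-1}=1/(2u_{2i+1})$ and $\prod_{j\le i}m_j/n_j=1/u_{2i+2}$. The
first condition gives $u_{k+1}\le2u_k$ for large $k$, and then the second gives
$u_k^2+u_{k+1}^2=o(u_{k+2})$. So Theorem~\ref{T:ergodic}(a) applies whenever the
hypotheses of \cite{LLR} for the ergodic case hold.

The discrepancy arises in Case 2 of the proof of \cite[Theorem 8.4]{LLR}. There the
hyperbolic length of $\beta_i=\gamma_{2i+1}$ is taken to grow by a factor of order at
most $e^s$ in time $s$. Inequality \eqref{E:wolpert} gives only $e^{2s}$. With that
exponent the contribution of $\beta_i$ is no longer negligible.
\end{remark}

\begin{remark}
Theorem 1.1 of \cite{LLR} also states that $\{\gamma_k\}$ is a quasi-geodesic in the
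curve graph when all $r_i$ exceed some $R$. We did not need this, but it follows from
\eqref{E:twistbound}, without \eqref{E:sum}. For even $k\ge2$, say that a curve $\eta$
\emph{rises} at $k$ if $\I(\eta,\gamma_{k-2})\le\I(\eta,\gamma_k)\ne0$. Suppose that $\eta$
rises at $k$, that $\I(\eta,\eta')=0$, and that $\eta'$ crosses $\gamma_k$. Then
$\twist_{\gamma_k}(\eta',\gamma_{k+2})\ge R-O(1)$, so for large $R$ the curve $\eta'$
rises at $k+2$. In particular, a curve that rises at $k$ rises at all later even
indices.

Every curve crosses one of $\gamma_k,\gamma_{k+2},\gamma_{k+4}$, because only
$\gamma_{k+1}$ misses the first two. So each curve $\eta$ has a first index $f(\eta)$ at
which it rises, and $f(\eta')\le f(\eta)+6$ for disjoint curves. As $f(\gamma_k)=k+2$ for
even $k$, the distance from $\gamma_j$ to $\gamma_k$ is at least $|j-k|/6$ for even
$j,k$.
\end{remark}

\begin{thebibliography}{BLMR20}

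\bibitem[BLMR20]{BLMR} J.~Brock, C.~Leininger, B.~Modami and K.~Rafi,
\emph{Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical
foliation, II}, J. Reine Angew. Math. \textbf{758} (2020), 1--66.

\bibitem[Bus92]{Buser} P.~Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Birkh\"auser, 1992.

\bibitem[CMW19]{CMW} J.~Chaika, H.~Masur and M.~Wolf, \emph{Limits in $\mathcal{PMF}$ of
Teichm\"uller geodesics}, J. Reine Angew. Math. \textbf{747} (2019), 1--44.

\bibitem[CRS08]{CRS} Y.-E.~Choi, K.~Rafi and C.~Series, \emph{Lines of minima and
Teichm\"uller geodesics}, Geom. Funct. Anal. \textbf{18} (2008), 698--754.

\bibitem[FLP79]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston
sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

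\bibitem[Gab09]{Gabai} D.~Gabai, \emph{Almost filling laminations and the connectivity of
ending lamination space}, Geom. Topol. \textbf{13} (2009), 1017--1041.

\bibitem[GM91]{GM} F.~Gardiner and H.~Masur, \emph{Extremal length geometry of
Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991), 209--237.

\bibitem[HM79]{HM} J.~Hubbard and H.~Masur, \emph{Quadratic differentials and
foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem[Ker80]{Kerckhoff} S.~Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller
space}, Topology \textbf{19} (1980), 23--41.

\bibitem[Len08]{Lenzhen} A.~Lenzhen, \emph{Teichm\"uller geodesics that do not have a
limit in $\mathcal{PMF}$}, Geom. Topol. \textbf{12} (2008), 177--197.

\bibitem[LLR18]{LLR} C.~Leininger, A.~Lenzhen and K.~Rafi, \emph{Limit sets of
Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation}, J. Reine
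Angew. Math. \textbf{737} (2018), 1--32. Our references are to the text of
arXiv:1312.2305.

\bibitem[LMR18]{LMR} A.~Lenzhen, B.~Modami and K.~Rafi, \emph{Teichm\"uller geodesics
with $d$-dimensional limit sets}, J. Mod. Dyn. \textbf{12} (2018), 261--283.

\bibitem[Mas82]{Masur} H.~Masur, \emph{Two boundaries of Teichm\"uller space}, Duke Math.
J. \textbf{49} (1982), 183--190.

\bibitem[Mas85]{Maskit} B.~Maskit, \emph{Comparison of hyperbolic and extremal lengths},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 381--386.

\bibitem[Min93]{Minsky1} Y.~Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic
$3$-manifolds}, Topology \textbf{32} (1993), 625--647.

\bibitem[Min96]{Minsky2} Y.~Minsky, \emph{Extremal length estimates and product regions
in Teichm\"uller space}, Duke Math. J. \textbf{83} (1996), 249--286.

\bibitem[Raf07]{Rafi} K.~Rafi, \emph{A combinatorial model for the Teichm\"uller metric},
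Geom. Funct. Anal. \textbf{17} (2007), 936--959.

\bibitem[Wol79]{Wolpert} S.~Wolpert, \emph{The length spectra as moduli for compact
Riemann surfaces}, Ann. of Math. \textbf{109} (1979), 323--351.

\end{thebibliography}

\end{document}
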